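\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{Sharp Full Ranking from Pairwise Comparisons\\ with Arbitrary Skills}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study full ranking of $n$ players under the Bradley--Terry--Luce model, where each pair meets with probability $p$ and then plays $L$ games. Chen, Gao and Zhang found the minimax rate in Kendall's tau distance when the skills are roughly evenly spaced and $L/\log n\to\infty$. We remove both assumptions and determine the leading constant. For every skill vector and every $L\ge1$, we show that the minimax risk is governed by an explicit sum of Gaussian tails, provided that each player's expected number of informative opponents is a large multiple of $\log n$. Under this condition, our result proves the rate they conjectured for irregular skills, up to the additive term $n^{-5}$ already present in their theorem. The risk is attained by a polynomial-time algorithm that does not know the skills. We also prove that sorting the global MLE is optimal throughout their setting, which they had left open. The proof combines a symmetrization of the MLE with a local error bound that is free of the dynamic range.
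\end{abstract}

\section{Introduction}

Suppose that $n$ players have skills $\theta_1^*\ge\dots\ge\theta_n^*$, and that an unknown permutation $r^*$ records who has which skill. Each pair of players meets with probability $p$. If $i$ and $j$ meet, they play $L$ games whose outcomes follow the Bradley--Terry--Luce (BTL) model \cite{BT,Luce},
\begin{equation}\label{eq:model}
y_{ijt}\stackrel{ind}{\sim}\mathrm{Bernoulli}\big(\psi(\theta^*_{r_i^*}-\theta^*_{r_j^*})\big),\quad t=1,\dots,L,\qquad \psi(x)=\frac1{1+\ee^{-x}}.
\end{equation}
Full ranking is the problem of estimating $r^*$ from these games.

The minimax theory of this problem is due to Chen, Gao and Zhang \cite{CGZ}. Their Theorem 3.2 gives the rate in Kendall's tau distance under three assumptions:
\begin{equation}\label{eq:old}
|\theta_i^*-\theta_j^*|\asymp\beta|i-j|,\qquad \frac{L}{\log n}\to\infty,\qquad \frac{p}{(\beta\vee n^{-1})\log n}\to\infty.
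\end{equation}
The second one is needed for their upper bound, and it excludes the basic case of one game per pair. They also raise two questions. In their Section 6, they conjecture a formula for the rate when the skills are not evenly spaced. In their Section 5, they report that the global MLE appears optimal in simulations, and they leave its analysis open.

Other work on the MLE concerns top-$k$ recovery and the estimation of skills. When the dynamic range $\theta_1^*-\theta_n^*$ is bounded, optimal entrywise bounds are given in \cite{CFMW,CGZtop}, and sharp expansions in \cite{GSZ}. General comparison graphs are treated in \cite{BR,Chen} and, most recently, in \cite{HLX,YM}. These results either assume a bounded range, or deteriorate exponentially in the range or in the largest skill gap between two players who meet. Under \eqref{eq:old} both quantities are of order $n\beta$, which can be almost as large as $n/\log n$. As far as we know, the theorem of \cite{CGZ} has remained the best result on the minimax risk of full ranking.

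This paper answers both questions and sharpens the rate to a formula with leading constant one. Let $D_i=\sum_{k\ne i}\psi'(\theta_i^*-\theta_k^*)$. Our only assumption is $p\min_iD_i/\log n\to\infty$, which for evenly spaced skills is the third condition in \eqref{eq:old}. For all $\theta^*$ and all $L\ge1$ we prove that
\begin{equation}\label{eq:intro}
\inf_{\wh r}\sup_{r^*}\E\K(\wh r,r^*)=\frac{1+o(1)}{n}\sum_{i<j}\Phi\left(-(1+o(1))\frac{\sqrt{Lp}\,(\theta_i^*-\theta_j^*)}{\sqrt{D_i^{-1}+D_j^{-1}}}\right)+O(n^{-5}),
\end{equation}
where $\K$ is the normalized Kendall's tau distance and $\Phi$ is the standard normal distribution function. The global MLE attains \eqref{eq:intro} whenever the skill profile has no bottleneck, which is always the case for evenly spaced skills. In general the MLE need not exist, and \eqref{eq:intro} is attained by first splitting the players along small directed cuts. For example, if $\theta_i^*=-\beta i$ with $n\beta\to\infty$ and $Lp\beta\to0$, then both the minimax risk and the risk of the MLE are $(1+o(1))/\sqrt{\pi Lp\beta}$.

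The proof has two main ingredients. The first is a symmetrization. The order that the MLE gives to two players can be read from the fit in which their skills are forced to be equal, and this fit does not change when their records against any opponent are exchanged. The second is a local error bound for the MLE that holds for any dynamic range.

We borrow several ideas. The two-point reduction for the lower bound and the division of players into leagues come from \cite{CGZ}. We replace part of the likelihood by its expectation as in the leave-one-out method of \cite{CFMW}, and we close the estimates by self-bounding as in \cite{AFWZ}; here whole cuts are left out as well as single players. A surrogate likelihood is also used to localize the MLE in \cite{HLX}. The comparison of a sampled Laplacian with its mean through effective resistances is the argument of \cite{SS}. Finally, when $p=1$ the MLE ranks players by their numbers of wins, and the optimality of that rule goes back to Huber \cite{Huber}.

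Section \ref{sec:frame} sets up the problem and Section \ref{sec:main} states the results. Section \ref{sec:alg} describes the algorithm and derives the upper bound. Section \ref{sec:disc} lists remaining questions, and Section \ref{sec:pf} contains the other proofs.

We use the following notation. Write $[n]=\{1,\dots,n\}$, and let $\mathfrak S_n$ be the set of permutations of $[n]$. The letters $C,c$ denote positive absolute constants that may change between occurrences. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are also absolute unless we say otherwise. The standard bounds $x\le\Phi'(x)/\Phi(-x)\le1+|x|$ imply that, for $z\ge0$ and $0\le\delta\le1$,
\begin{equation}\label{eq:hazard}
\ee^{\delta z^2}\Phi(-(1+\delta)z)\le\Phi(-z)\le\ee^{-\delta z^2/2}\Phi(-(1-\delta)z).
\end{equation}

\section{A Decision-Theoretic Framework with Arbitrary Skills}\label{sec:frame}

\paragraph{The BTL Model.} Let $n\ge2$, and let $A_{ij}=A_{ji}$, $i<j$, be independent $\mathrm{Bernoulli}(p)$ variables. The outcomes \eqref{eq:model} are generated for all $i<j$ independently of $A$, and they are observed only if $A_{ij}=1$. We set $y_{jit}=1-y_{ijt}$ and $\bar y_{ij}=L^{-1}\sum_ty_{ijt}$. The sorted vector $\theta^*$ is arbitrary, and ties are allowed.

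\paragraph{Loss Function.} The loss and the minimax risk are those of \cite{CGZ}:
$$\K(\wh r,r^*)=\frac1n\sum_{i<j}\mathbb I\{(\wh r_i-\wh r_j)(r_i^*-r_j^*)<0\},\qquad R^*=\inf_{\wh r}\sup_{r^*\in\mathfrak S_n}\E_{(\theta^*,r^*)}\K(\wh r,r^*).$$
The infimum is over all $\mathfrak S_n$-valued estimators, including those that know $\theta^*$.

\paragraph{Information of Players and of Cuts.} Put $w_{kl}=\psi'(\theta_k^*-\theta_l^*)$, and let $w(S)=\sum_{k\in S,\,l\notin S}w_{kl}$ for $S\subset[n]$. Let $T_m=\{1,\dots,m\}$. Write $\cS$ for the family that consists of the $n$ singletons and $T_1,\dots,T_{n-1}$. Define
$$D_i=w(\{i\}),\qquad D_{\min}=\min_iD_i,\qquad\lambda=\lambda(\theta^*)=\min_{S\in\cS}w(S)\le D_{\min}.$$
Thus $pD_i$ is the expected number of opponents of the $i$th best player, each weighted by the Fisher information of one game. The variance function of \cite{CGZ} is $V_i(\theta^*)=n/D_i$. We will often use
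\begin{equation}\label{eq:psi}
\tfrac14\ee^{-|x|}\le\psi'(x)\le\ee^{-|x|}\wedge\tfrac14,\qquad\psi'(x+t)\le\ee^{|t|}\psi'(x).
\end{equation}
In particular, $|\log(D_i/D_j)|\le|\theta_i^*-\theta_j^*|$.

\section{Minimax Risk of Full Ranking}\label{sec:main}

\subsection{Some Intuitions}

Fix $i<j$ and let $\Delta=\theta_i^*-\theta_j^*$. Suppose we are told that $r^*$ is either the identity or the transposition of $i$ and $j$. For $k\ne i,j$, define
$$q_k=\int_0^1\psi(\theta_j^*+t\Delta-\theta_k^*)\,dt,\qquad Z_k=A_{ik}(\bar y_{ik}-q_k)-A_{jk}(\bar y_{jk}-q_k).$$
A game with skill difference $x$ and outcome $y$ has log-likelihood $yx-\log(1+\ee^x)$, whose derivative in $x$ is $y-\psi(x)$. Hence the log-likelihood ratio of the identity against the transposition is exactly $L\Delta W$, where
\begin{equation}\label{eq:W}
W=A_{ij}(2\bar y_{ij}-1)+\sum_{k\ne i,j}Z_k.
\end{equation}
For small $\Delta$, given $A$, the statistic $W$ has mean about $\Delta pD_i$ and variance about $2pD_i/L$. So the best test should err with probability about $\Phi(-z_{ij})$, and the minimax risk should be at least about $\cR(1)$, where
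$$z_{ij}=|\theta_i^*-\theta_j^*|\sqrt{\frac{Lp}{D_i^{-1}+D_j^{-1}}},\qquad\cR(t)=\frac1n\sum_{i<j}\Phi(-tz_{ij}).$$
Our main result says that a single ranking, computed without knowing $\theta^*$, does as well as all these tests at once.

\subsection{Results for Arbitrary Skills}

\begin{thm}\label{thm:main}
There is an absolute constant $C_*$ with the following property. Let $\delta\in(0,1/2]$ and $h=C_*\delta^{-3}\log n$. For every $L\ge1$ and every sorted $\theta^*$ such that
\begin{equation}\label{eq:cond}
pD_{\min}\ge32h,
\end{equation}
the output $\wh r$ of the algorithm in Section \ref{sec:details} satisfies
$$(1-\delta)\,\cR(1+\delta)\le R^*\le\sup_{r^*\in\mathfrak S_n}\E_{(\theta^*,r^*)}\K(\wh r,r^*)\le(1+\delta)\,\cR(1-\delta)+n^{-5}.$$
If $p\lambda\ge32h$, the same bounds hold when $\wh r$ is obtained by sorting the global MLE, with an arbitrary output if the MLE does not exist.
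\end{thm}

Letting $\delta\to0$ slowly gives \eqref{eq:intro}. The first part of the next corollary is the rate conjectured in \cite[Section 6]{CGZ}, because $z_{ij}^2/2=npL(\theta_i^*-\theta_j^*)^2/\{2(V_i(\theta^*)+V_j(\theta^*))\}$.

\begin{cor}\label{cor:conj}
If $pD_{\min}/\log n\to\infty$, then for each fixed $\delta\in(0,1)$ there is $c_\delta>0$ such that, for large $n$,
$$\frac{c_\delta}n\sum_{i<j}\ee^{-(1+\delta)z_{ij}^2/2}\le R^*\le\frac1n\sum_{i<j}\ee^{-(1-\delta)z_{ij}^2/2}+n^{-5}.$$
If $pD_{\min}/(\log n)^4\to\infty$, then $R^*=(1+o(1))\cR(1)+O(n^{-5})$.
\end{cor}

A theorem that is uniform in $L$ needs both an additive term and a condition of the type \eqref{eq:cond}. Indeed, two players without opponents cannot be ordered, and this gives
\begin{equation}\label{eq:isolated}
R^*\ge\tfrac14(n-1)(1-p)^{2n-3}\quad\text{for every }L;
\end{equation}
see Section \ref{sec:pf-lower}. On the other hand, $\cR(t)\to0$ as $L\to\infty$ if the skills are distinct. For $\theta_i^*=-i/n$ and $p=\log n/(4n)$ we have $pD_{\min}\asymp\log n$, and yet $R^*\gtrsim\sqrt n$ for every $L$.

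\subsection{Results for Regular Skills}

The class $\Theta_n(\beta,C_0)$ of \cite{CGZ} consists of the sorted vectors with $\beta|i-j|\le|\theta_i-\theta_j|\le C_0\beta|i-j|$ for all $i,j$.

\begin{cor}\label{cor:reg}
Let $\theta^*\in\Theta_n(\beta,C_0)$ for a constant $C_0$, let $\frac{p}{(\beta\vee n^{-1})\log n}\to\infty$, and let $L\ge1$ be arbitrary. Write $R_{\rm MLE}$ for the maximum risk of the sorted global MLE, and put $\tau^2=Lp\beta^2/(\beta\vee n^{-1})$. For each fixed $\delta\in(0,1)$, with constants depending on $C_0$ and $\delta$,
$$R_{\rm MLE}\lesssim\begin{cases}\frac1{n-1}\sum_{i=1}^{n-1}\exp\big(-\frac{1-\delta}4LpD_i(\theta_i^*-\theta_{i+1}^*)^2\big)+n^{-5},&\tau>1,\\ n\wedge\tau^{-1},&\tau\le1.\end{cases}$$
If moreover $\theta_i^*=-\beta i$, $n\beta\to\infty$ and $Lp\beta=O(1)$, then both $R^*$ and $R_{\rm MLE}$ equal
$$(1+o(1))\sum_{k\ge1}\Phi\big(-k\sqrt{Lp\beta/2}\big).$$
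This is $(1+o(1))/\sqrt{\pi Lp\beta}$ when $Lp\beta\to0$.
\end{cor}

The first display is the upper bound of \cite[Theorem 3.2]{CGZ}, now for the global MLE and with no condition on $L$. The second gives the exact risk in the polynomial regime and across the transition to the exponential regime.

\section{A Cut-and-Fit Algorithm}\label{sec:alg}

\subsection{An Overview}

If one group of players wins all its games against the others, the global MLE does not exist \cite{Ford}. This can happen under \eqref{eq:cond}, for example when the skills form two distant clusters. We therefore split off every group that seldom loses to outsiders, and then fit each part by maximum likelihood. Unlike the leagues of \cite{CGZ}, these parts may have a very large dynamic range. They are found by pooling games over a whole cut, so no pair has to play more than once.

\subsection{Details of the Algorithm}\label{sec:details}

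\paragraph{Step 1: League Partition.} For $S\subset[n]$, let $U(S)=\sum_{k\in S,\,l\notin S}A_{kl}\bar y_{lk}$. Call a nonempty proper subset $S$ \emph{dominant} if $U(S)\le h$. Let $o_i$ be the number of players $j$ such that some dominant set contains $i$ but not $j$. Each such question is a minimum directed cut problem, and so is solvable in polynomial time. The \emph{leagues} are the level sets of $i\mapsto o_i$.

\paragraph{Step 2: MLE within Leagues.} For each league $I$, compute a minimizer $\wh\theta\in\mathbb R^I$ of the convex function
$$\ell_I(\vartheta)=\sum_{k,l\in I:\,k<l}A_{kl}\big[\log(1+\ee^{\vartheta_k-\vartheta_l})-\bar y_{kl}(\vartheta_k-\vartheta_l)\big].$$
Take $\wh\theta=0$ if there is no minimizer. The global MLE is the case $I=[n]$.

\paragraph{Step 3: Full Rank Estimation.} Sort the players by decreasing $o_i$, and within a league by decreasing $\wh\theta_i$. Break ties arbitrarily.

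\subsection{Statistical Properties of Each Step}

Except for ties, which we count as errors, the algorithm does not depend on the labels of the players. So we take $r^*$ to be the identity. From now on we write $\theta$ for $\theta^*$ and put $\varepsilon_{kl}=\bar y_{kl}-\psi(\theta_k-\theta_l)$. Set
$$\eta=(\log n/h)^{1/3}=\delta C_*^{-1/3}.$$
The constants $C,c$ never depend on $C_*$, which is chosen last. Hence $\eta/\delta$ may be assumed smaller than any given absolute constant. Since $D_i\le n/4$, condition \eqref{eq:cond} also gives $1/n\le\eta$.

\subsubsection{League Partition (Step 1)}

Call $m\in\{0,\dots,n\}$ a \emph{bottleneck} if $pw(T_m)\le2h$. In particular, $0$ and $n$ are bottlenecks. Call a nonempty interval $I=\{a+1,\dots,b\}$ \emph{admissible} if $a$ and $b$ are bottlenecks and $pw(T_m)>h/4$ for all $a<m<b$. These notions are deterministic.

\begin{lemma}\label{lem:league}
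Assume \eqref{eq:cond}. Conclusions 1 and 2 below always hold, and Conclusions 3 and 4 hold with probability at least $1-n^{-8}$.
\begin{enumerate}
\item \emph{Separation:} $\theta_m-\theta_{m+1}>1$ for every bottleneck $0<m<n$.
\item \emph{Connectivity:} every admissible $I$ has $|I|\ge2$, and the subvector $\theta_I$ satisfies $p\lambda(\theta_I)\ge h/32$.
\item \emph{Correctness:} every dominant set is $T_m$ for some bottleneck $m$, and every league is an admissible interval.
\item \emph{Small loss:} $\sum_{k\notin I}A_{ik}\varepsilon_{ik}^2\le C(\log n)/L$ for every admissible $I$ and every $i\in I$.
\end{enumerate}
\end{lemma}

\subsubsection{Local Accuracy of the MLE (Step 2)}

\begin{thm}\label{thm:local}
There is an absolute constant $C_1$ such that the following holds for every sorted $\theta$, every $L\ge1$ and every $N\ge n$ with $p\lambda\ge C_1\log N$. With probability at least $1-N^{-10}$, the graph $A$ is connected, the global MLE exists and is unique up to a shift, and
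$$\big|(\wh\theta_k-\wh\theta_l)-(\theta_k-\theta_l)\big|\le C_1\,(1+|\theta_k-\theta_l|)\sqrt{\frac{\log N}{Lp\lambda}}\qquad\text{for all }k,l.$$
\end{thm}

For a bounded dynamic range we have $\lambda\asymp n$, and this is the optimal entrywise rate of \cite{CFMW,CGZtop}. In general the range enters only through $\lambda$.

\subsubsection{Comparison of Two Close Players (Step 3)}

Fix $i<j$, and write $\Delta=\theta_i-\theta_j$ and $z=z_{ij}$. Let $\mathcal A$ be the event that $|\sum_{l\ne k}A_{kl}w_{kl}-pD_k|\le\eta pD_k$ for all $k$. Under \eqref{eq:cond}, Chernoff's inequality gives $\p(\mathcal A^c)\le2n\ee^{-\eta^2pD_{\min}/3}\le n^{-8}$. The first lemma describes the statistic \eqref{eq:W}.

\begin{lemma}\label{lem:oracle}
Assume \eqref{eq:cond}, $\Delta\le\eta$ and $0\le x\le\eta(1+z)\sqrt{pD_i/L}$. On $\mathcal A$, both $\p(W<x\mid A)$ and $\p(W\le x\mid A)$ equal $\Phi(-z)\exp\big(O(\eta(1+z^2))\big)$.
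\end{lemma}

The second lemma will control the cost of estimating the $q_k$. For $k\ne i,j$, let $\pi_k$ be the map on data sets that exchanges the record $(A_{ik},(A_{ik}y_{ikt})_t)$ with the record $(A_{jk},(A_{jk}y_{jkt})_t)$.

\begin{lemma}\label{lem:swap}
Assume $L\Delta^2\le1$. Let $X_k$, $k\ne i,j$, be functions of the data such that $X_k\circ\pi_k=-X_k$ and $X_k\circ\pi_l=X_k$ for $l\ne k$. Then, for all $x,v>0$,
$$\p\Big(\sum_kX_k>x,\ \sum_kX_k^2\le v\Big)\le\exp\Big(Cz^2-\frac{x^2}{4v}\Big).$$
\end{lemma}

\subsection{Analysis of the Algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main} (upper bound)]
By Conclusion 2 of Lemma \ref{lem:league}, Theorem \ref{thm:local} applies with $N=n$ to the games within each of the at most $n^2$ admissible intervals. Let $\mathcal G$ be the event that all these applications succeed, that $\mathcal A$ holds, and that Conclusions 3 and 4 hold. Then $\p(\mathcal G^c)\le3n^{-8}$. On $\mathcal G$, any two players $k,l$ in the same league satisfy
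\begin{equation}\label{eq:eps}
\big|(\wh\theta_k-\wh\theta_l)-(\theta_k-\theta_l)\big|\le\epsilon(1+|\theta_k-\theta_l|),\qquad\epsilon=C_1\sqrt{32\eta^3/L}.
\end{equation}
For large $C_*$ we have $2\epsilon\le\eta\le1/10$ and $4L\epsilon^2\le1$.

On $\mathcal G$, players in different leagues are correctly ordered by Conclusion 3. Players in the same league with $\Delta>2\epsilon$ are correctly ordered by \eqref{eq:eps}. It remains to consider a pair $i<j$ with $\Delta\le2\epsilon$.

\medskip\noindent\emph{(An invariant fit.)} Among the bottlenecks $m$ with $U(T_m)\le h$, let $a$ be the largest with $m<i$ and let $b$ be the smallest with $m\ge j$. They exist because $U(T_0)=U(T_n)=0$. Put $I=\{a+1,\dots,b\}$. By Conclusion 1, for each bottleneck $m$ the set $T_m$ contains both or neither of $i,j$. Therefore $I$ is invariant under every $\pi_k$, and on $\mathcal G$ it is the common league of $i$ and $j$.

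The restriction of $\ell_I$ to $\{\vartheta:\vartheta_i=\vartheta_j\}$ is also invariant under every $\pi_k$. Let $\wt\theta$ be its minimizer of least Euclidean norm, or zero if it has no minimizer. For $k\ne i,j$, define
$$X_k=\begin{cases}(A_{ik}-A_{jk})\big(\psi(\wt\theta_i-\wt\theta_k)-q_k\big),&k\in I,\\ Z_k,&k\notin I.\end{cases}$$
These functions satisfy the assumptions of Lemma \ref{lem:swap}.

\medskip\noindent\emph{(Reduction to $W$.)} Suppose that $\mathcal G$ holds and $\wh\theta_i\le\wh\theta_j$. The convex function $\ell_I$ has a unique minimizer modulo shifts. It is therefore coercive modulo shifts, and the restricted minimizer exists. Define the scores
$$\sigma_k(\vartheta)=\sum_{l\in I\setminus\{k\}}A_{kl}\big(\bar y_{kl}-\psi(\vartheta_k-\vartheta_l)\big),\qquad k\in I.$$
They vanish at $\wh\theta$ for all $k$, and at $\wt\theta$ for $k\ne i,j$.

Put $\zeta=\wt\theta-\wh\theta$. If $\zeta$ is maximal at $k$, then $\sigma_k(\wt\theta)\le\sigma_k(\wh\theta)=0$, and equality forces $\zeta$ to be maximal at all neighbors of $k$. The graph on $I$ is connected, so the maximum of $\zeta$ is attained in $\{i,j\}$. The same is true of the minimum. Since $\zeta_i-\zeta_j=\wh\theta_j-\wh\theta_i\ge0$, the maximum is at $i$ and the minimum is at $j$. Consequently,
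\begin{equation}\label{eq:key}
W-\sum_{k\ne i,j}X_k=\sigma_i(\wt\theta)-\sigma_j(\wt\theta)\le0.
\end{equation}

By \eqref{eq:eps}, the range of $\zeta$ is $\wh\theta_j-\wh\theta_i\le2\epsilon$. So for $k\in I\setminus\{i,j\}$, with $t=|\theta_i-\theta_k|$, the number $\wt\theta_i-\wt\theta_k$ is within $3\epsilon(1+t)$ of $\theta_i-\theta_k$. Now \eqref{eq:psi} gives
$$\big|\psi(\wt\theta_i-\wt\theta_k)-\psi(\theta_i-\theta_k)\big|\le3\epsilon(1+t)\ee^{(1+t)/4}w_{ik}\lesssim\epsilon\sqrt{w_{ik}}.$$
For every $k\ne i,j$ we also have $w_{ik}\asymp w_{jk}$, and $q_k$ is within $C\epsilon w_{ik}$ of both $\psi(\theta_i-\theta_k)$ and $\psi(\theta_j-\theta_k)$. Using $\mathcal A$, Conclusion 4 and $\log n\le\eta^3pD_i$, we obtain
$$\sum_kX_k^2\lesssim\epsilon^2\sum_{k\ne i,j}(A_{ik}w_{ik}+A_{jk}w_{jk})+\sum_{k\notin I}(A_{ik}\varepsilon_{ik}^2+A_{jk}\varepsilon_{jk}^2)\lesssim\frac{\eta^3pD_i}L.$$

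\medskip\noindent\emph{(Summation.)} Take $x=\eta(1+z)\sqrt{pD_i/L}$ and $v=C\eta^3pD_i/L$. By \eqref{eq:key} and Lemmas \ref{lem:oracle} and \ref{lem:swap},
\begin{align*}
\p(\wh r_i>\wh r_j,\ \mathcal G)&\le\p(W\le x,\ \mathcal A)+\p\Big(\sum_kX_k>x,\ \sum_kX_k^2\le v\Big)\\
&\le\Phi(-z)\ee^{C\eta(1+z^2)}+\exp\big(Cz^2-c(1+z)^2/\eta\big).
\end{align*}
Since $\Phi(-z)\ge\ee^{-(1+z)^2}$, the last term is at most $\eta\Phi(-z)$ for small $\eta$. For large $C_*$, the sum is therefore at most $\Phi(-z)\ee^{\delta(1+z^2)/2}$. By \eqref{eq:hazard}, this is at most $(1+\delta)\Phi(-(1-\delta)z)$. Summing over pairs and adding $n\p(\mathcal G^c)\le n^{-5}$ proves the upper bound.

If $p\lambda\ge32h$, the only bottlenecks are $0$ and $n$. On $\mathcal G$ there is then a single league, so the same proof applies to the global MLE.
\end{proof}

\section{Discussion}\label{sec:disc}

We have determined the minimax risk of full ranking for arbitrary skills and any number of games. Up to the errors in Theorem \ref{thm:main}, it equals the sum of the errors of the best tests for single pairs, divided by $n$.

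Some questions remain. By \eqref{eq:isolated}, the logarithm in \eqref{eq:cond} is needed for a result that is uniform in $L$. For bounded $L$ the condition $pD_{\min}\to\infty$ may be enough, but our proof does not show this. We also do not know whether the second part of Corollary \ref{cor:conj} needs more than one power of $\log n$. Finally, the symmetrization uses only that two players of equal skill are exchangeable. It may therefore be useful for the Plackett--Luce model, where an analogue of Theorem \ref{thm:local} would be required.

\section{Proofs}\label{sec:pf}

\subsection{Proofs of Theorem \ref{thm:main} and Its Corollaries}\label{sec:pf-lower}

\begin{proof}[Proof of Theorem \ref{thm:main} (lower bound)]
We bound the maximum risk from below by the average over $r\in\mathfrak S_n$. Fix ranks $i<j$. Pair each $r$ with the permutation $r'$ in which the holders of these two ranks are exchanged. Any ranking orders these two players wrongly under exactly one of $r,r'$. Hence the two error probabilities add up to at least $\int\min(d\p_r,d\p_{r'})$.

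Relabel the players so that $r$ is the identity. Then $\log(d\p_r/d\p_{r'})=L\Delta W$. Exchanging the labels $i,j$ maps $\p_r$ to $\p_{r'}$ and $W$ to $-W$. So the integral is at least $\p_r(W<0)+\p_{r'}(W>0)=2\p_r(W<0)$. It is also at least the probability $(1-p)^{2n-3}$ that both players are isolated, which proves \eqref{eq:isolated}. By Lemma \ref{lem:oracle} and \eqref{eq:hazard},
$$R^*\ge(1-n^{-8})\,\ee^{-C\eta}\,\frac1n\sum_{i<j:\,\theta_i-\theta_j\le\eta}\Phi(-(1+\delta)z_{ij}).$$

It remains to show that the omitted pairs are negligible. Each of them has $z_{ij}^2\ge LpD_{\min}\eta^2/2\ge16L(\log n)/\eta$. Let $\Delta_0$ be the smallest gap between consecutive skills, and let $z_0$ be the value of $z_{ij}$ for a pair attaining it. If $\Delta_0=0$, then $z_0=0$. Otherwise, $D_k\le2\sum_{m\ge1}\ee^{-m\Delta_0}\le2/\Delta_0$ for all $k$, and so $z_0^2\le Lp\Delta_0\le2Lp/D_{\min}\le L$. The function $\ee^{x^2/2}\Phi(-x)$ is decreasing, so each omitted term is at most $n^{-4}\Phi(-(1+\delta)z_0)$. These pairs thus contribute at most $n^{-2}\cR(1+\delta)$ to $\cR(1+\delta)$. Finally, $(1-n^{-8})(1-n^{-2})\ee^{-C\eta}\ge1-\delta$ for large $C_*$.
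\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
For the first claim, apply Theorem \ref{thm:main} with $\delta/4$ and use $\Phi'(x)/(1+x)\le\Phi(-x)\le\frac12\ee^{-x^2/2}$ for $x\ge0$. For the second, apply it with $\delta=o(1/\log n)$. If $z_{ij}^2\le20\log n$, then $\Phi(-(1\pm\delta)z_{ij})=\Phi(-z_{ij})\ee^{O(\delta\log n)}$. The other pairs contribute $O(n^{-5})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reg}]
Constants here may depend on $C_0$ and $\delta$. The assumption gives $\beta\to0$. Each $S\in\cS$ separates a pair at each of the rank distances $1,\dots,\lfloor n/2\rfloor$. So $\lambda\ge\frac14\sum_{m\le n/2}\ee^{-C_0\beta m}\gtrsim n\wedge\beta^{-1}$, while $D_i\le n\wedge(2/\beta)$. Thus $p\lambda/\log n\to\infty$, and Theorem \ref{thm:main} applies to the MLE with a sequence $\delta_n\to0$. Also $z_{ij}\asymp\tau|i-j|$, which settles the case $\tau\le1$.

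Let $\tau>1$, and fix a large constant $K$. For $0<j-i\le K$ we have $D_j/D_i\to1$ uniformly. Hence $\Phi(-(1-\delta_n)z_{ij})$ is eventually at most the $i$th exponential in the statement. That exponential is at least $\ee^{-C\tau^2}$, while the terms with $j-i>K$ add up to $O(\ee^{-cK^2\tau^2})$. This proves the first claim.

For the second claim, put $t=\sqrt{Lp\beta/2}$. Then $t=O(1)$, $\beta/t\to0$ and $\sum_{k\ge1}\Phi(-kt)\asymp1/t$. All but $o(n)$ indices $i$ satisfy $\beta\min(i,n-i)\ge\sqrt{n\beta}$. For these indices $\beta D_i\to\int\psi'=1$ uniformly, and so $z_{i,i+k}=(1+o(1))kt$ uniformly over $k\le K/t$. The other indices contribute $o(1/t)$ to $\cR(1\pm\delta_n)$. The terms with $k>K/t$ contribute $O(\ee^{-cK^2}/t)$, both to $\cR(1\pm\delta_n)$ and to $\sum_k\Phi(-kt)$. Let $n\to\infty$ and then $K\to\infty$. The last assertion follows from $\int_0^\infty\Phi(-x)\,dx=(2\pi)^{-1/2}$.
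\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

For a pair $e=(k,l)$ with $k<l$, write $w_e=w_{kl}$, $\nabla_eu=u_k-u_l$ and $J_e=[\theta_l,\theta_k]$. Let $\partial S$ be the set of pairs with exactly one member in $S$. Define the energy of $u\in\mathbb R^n$ and its flux out of $S$ by
$$\cE(u)=\sum_ew_e(\nabla_eu)^2,\qquad F_S(u)=\sum_{k\in S,\,l\notin S}w_{kl}(u_k-u_l).$$
We first prove four deterministic lemmas. Their constants do not depend on $\theta$, because distances are measured on a scale adapted to the skills.

Call $x\in\mathbb R$ \emph{regular} if it is not one of the skills. For regular $x$, put
$$a_-(x)=\sum_{\theta_k<x}\ee^{\theta_k-x},\qquad a_+(x)=\sum_{\theta_k>x}\ee^{x-\theta_k},\qquad\Gamma(x)=\sum_{e:\,x\in J_e}w_e.$$
The set $\{e:x\in J_e\}$ is either empty or equal to some $\partial T_m$. For all $x$, define
$$s(x)=\int_{-\infty}^x\frac{a_-a_+}{(a_-+a_+)^2},\qquad D(x)=\sum_{k=1}^n\psi'(x-\theta_k),\qquad\mu_x(k)=\frac{\psi'(x-\theta_k)}{D(x)},$$
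and let $\rho_e=1+s(\theta_k)-s(\theta_l)$. We have $0\le s'\le1/4$, and $s'$ has compact support. By \eqref{eq:psi},
\begin{equation}\label{eq:basic}
\rho_e\le1+|J_e|/4,\qquad w_e\ee^{\rho_e}\le\ee,\qquad\Gamma\le a_-a_+\le16s'D^2,\qquad D(y)\le\ee^{|x-y|}D(x).
\end{equation}

\begin{lemma}\label{lem:tails}
For all $x\in\mathbb R$ and $S\in\cS$,
$$\sum_k\mu_x(k)\ee^{|s(x)-s(\theta_k)|}\le16,\qquad\sum_{e\in\partial S}w_e\ee^{\rho_e}\le Cw(S).$$
\end{lemma}
\begin{proof}
Let $f=a_-/(a_-+a_+)\in[0,1]$ and $\Sigma(x)=\sum_{\theta_k<x}\ee^{\theta_k}$. At regular points, $f'=-2s'$. At a skill $x$ of multiplicity $m$, the jump of $f$ is at most
$$\frac m{a_-(x+)}=1-\frac{\Sigma(x-)}{\Sigma(x+)}\le\log\frac{\Sigma(x+)}{\Sigma(x-)}.$$
Hence $2(s(y)-s(x))\le1+\log(\Sigma(y)/\Sigma(x))$ for regular $x<y$ with $\Sigma(x)>0$. Taking one-sided limits gives, for all $x<y$,
$$\sum_{\theta_k\le x}\ee^{\theta_k}\le\ee^{1-2(s(y)-s(x))}\sum_{\theta_k<y}\ee^{\theta_k}.$$
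Let $\{k:\theta_k<y\}\subset B\subset\{k:\theta_k\le y\}$. If $k\in B$ is drawn with probability proportional to $\ee^{\theta_k}$, then $s(y)-s(\theta_k)\ge t$ has probability at most $\ee^{1-2t}$ for $t>0$. Since $1+\int_0^\infty\ee^t\ee^{1-2t}dt\le4$, we get
\begin{equation}\label{eq:side}
\sum_{k\in B}\ee^{-|y-\theta_k|}\ee^{|s(y)-s(\theta_k)|}\le4\sum_{k\in B}\ee^{-|y-\theta_k|}.
\end{equation}
By reflection, \eqref{eq:side} also holds if $\{k:\theta_k>y\}\subset B\subset\{k:\theta_k\ge y\}$.

Adding the two versions and using \eqref{eq:psi} gives the first claim. With $y=\theta_i$ and the sets $\{k>i\}$ and $\{k<i\}$, it gives the second claim for $S=\{i\}$. For $S=T_m$, take $y=\theta_m$ and multiply the versions for $\{k>m\}$ and $\{k\le m\}$.
\end{proof}

We next smooth $u$ along the skill axis. Let $\bar u(x)=\sum_k\mu_x(k)u_k$. Since $\partial_x\log\psi'(x-\theta_k)=2\psi(\theta_k-x)-1$, the derivative $\bar u'(x)$ is the covariance of $u_k$ and $2\psi(\theta_k-x)$ under $\mu_x$. That is,
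\begin{equation}\label{eq:deriv}
\bar u'(x)=\sum_eQ_e(x)\nabla_eu,\qquad Q_e(x)=2\mu_x(k)\mu_x(l)\int_{J_e}\psi'(y-x)\,dy\ge0.
\end{equation}
Define also
$$\wt Q_e(x)=\frac{w_e}{D(x)^2}\int_{J_e}\ee^{-3|x-y|}dy,\qquad Q(x,y)=\sum_{e:\,y\in J_e}Q_e(x),\qquad\omega(x)=\int\ee^{-|x-y|}s'(y)\,dy.$$

\begin{lemma}\label{lem:kernel}
We have $Q_e(x)\asymp\wt Q_e(x)$, $\sum_e\wt Q_e(x)\le16\omega(x)$ and $\int_{J_e}\omega\le2\rho_e$. For regular $y$ and $0\le b\le1/2$,
$$\int\ee^{b|s(x)-s(y)|}Q(x,y)\,dx\le1+64b.$$
\end{lemma}
\begin{proof}
Let $d$ be the distance from $x$ to $J_e$. Then $|x-\theta_k|+|x-\theta_l|=|J_e|+2d$, and $\int_{J_e}\ee^{-m|x-y|}dy\asymp\ee^{-md}(1\wedge|J_e|)$ for $m=1,3$. So both $Q_e(x)$ and $\wt Q_e(x)$ are of order $w_e\ee^{-3d}(1\wedge|J_e|)/D(x)^2$. Next, \eqref{eq:basic} gives
$$\sum_e\wt Q_e(x)=D(x)^{-2}\int\ee^{-3|x-y|}\Gamma(y)\,dy\le16\omega(x).$$
Since $s'\le1/4$,
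$$\int_{J_e}\omega=\int\ee^{-|t|}\big(s(\theta_k+t)-s(\theta_l+t)\big)dt\le\int\ee^{-|t|}(\rho_e-1+|t|/2)\,dt\le2\rho_e.$$

Applying \eqref{eq:deriv} to $u_k=\mathbb I\{\theta_k>y\}$ shows that $Q(x,y)=\partial_x\mu_x\{k:\theta_k>y\}$. Thus $Q(\cdot,y)$ has total mass at most one. For $x<y$, its mass on $(-\infty,x]$ is at most $\mu_x\{k:\theta_k>y\}$, which is at most $16\ee^{-(s(y)-s(x))}$ by Lemma \ref{lem:tails}. The symmetric bound holds for $x>y$. So its mass on $\{x:|s(x)-s(y)|\ge t\}$ is at most $32\ee^{-t}$. The integral in the statement is therefore at most $1+32b/(1-b)$.
\end{proof}

The next lemma shows that the fluxes out of the sets in $\cS$ control all local differences.

\begin{lemma}\label{lem:flux}
If $|F_S(u)|\le\nu w(S)$ for all $S\in\cS$, then $|\nabla_eu|\le C\nu\rho_e$ for all $e$.
\end{lemma}
\begin{proof}
The singletons give $|u_i-\bar u(\theta_i)|=|F_{\{i\}}(u)|/D(\theta_i)\le\nu$. Hence
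\begin{equation}\label{eq:smooth}
|\nabla_eu|\le2\nu+\int_{J_e}|\bar u'|.
\end{equation}
The sets $T_m$ give $|\sum_{e:\,y\in J_e}w_e\nabla_eu|\le\nu\Gamma(y)$ for regular $y$. Integrating against $\ee^{-3|x-y|}/D(x)^2$ yields $|\sum_e\wt Q_e(x)\nabla_eu|\le16\nu\omega(x)$.

By Lemma \ref{lem:kernel}, there are absolute constants $c_1,c_2\in(0,1)$ with $0\le Q_e-c_1\wt Q_e\le(1-c_2)Q_e$. Write $Q_e=(Q_e-c_1\wt Q_e)+c_1\wt Q_e$ in \eqref{eq:deriv}, and bound the first part by \eqref{eq:smooth}. This gives
\begin{equation}\label{eq:contract}
|\bar u'(x)|\le(1-c_2)\int Q(x,y)|\bar u'(y)|\,dy+C\nu\omega(x).
\end{equation}

Fix $e$, take $b=c_2/64$, and let $\chi(x)=\exp\{-b\,\mathrm{dist}(s(x),s(J_e))\}$. Then $\chi(x)\le\chi(y)\ee^{b|s(x)-s(y)|}\le\chi(y)\ee^{|x-y|/8}$. It follows that
$$\int\chi\omega\le3\int\chi s'\le3(\rho_e+2/b)\lesssim\rho_e.$$
Also $\bar u'$ is integrable, because it is bounded by a multiple of $\omega$. Multiply \eqref{eq:contract} by $\chi$ and integrate. By Lemma \ref{lem:kernel},
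$$\int\chi|\bar u'|\le(1-c_2^2)\int\chi|\bar u'|+C\nu\rho_e.$$
Since $\chi=1$ on $J_e$, the claim follows from \eqref{eq:smooth}.
\end{proof}

\begin{lemma}\label{lem:energy}
For all $u$ and $e$, we have $(\nabla_eu)^2\le C\rho_e\cE(u)/\lambda$. Moreover, $\sum_ew_e\ee^{-\rho_e/2}(\nabla_eu)^2\ge c\,\cE(u)$.
\end{lemma}
\begin{proof}
Write $\cE=\cE(u)$, $\cE_1=\sum_ew_e\rho_e(\nabla_eu)^2$ and $\cE_\pm=\sum_ew_e\ee^{\pm\rho_e/2}(\nabla_eu)^2$. Put $\xi_i=u_i-\bar u(\theta_i)$ and $H(x)=\sum_eQ_e(x)(\nabla_eu)^2$. Jensen's inequality gives $\sum_iD_i\xi_i^2\le2\cE$. By Cauchy--Schwarz and Lemma \ref{lem:kernel}, $|\bar u'|^2\lesssim\omega H$, and so
\begin{equation}\label{eq:edge}
(\nabla_eu)^2\lesssim\xi_k^2+\xi_l^2+\rho_e\int_{J_e}H,\qquad e=(k,l).
\end{equation}
By \eqref{eq:basic} and Lemma \ref{lem:kernel}, $\int\Gamma Q_e\lesssim w_e\int_{J_e}\omega\le2w_e\rho_e$. Hence $\int\Gamma H\lesssim\cE_1$.

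Multiply \eqref{eq:edge} by $w_e\ee^{\rho_e/2}$ and sum over $e$. Lemma \ref{lem:tails} and $\rho_e\le\ee^{\rho_e/2}$ give
$$\cE_+\lesssim\sum_iD_i\xi_i^2+\int\Gamma H\lesssim\cE_1\lesssim\sqrt{\cE\cE_+},$$
where the last step is Cauchy--Schwarz with $\rho_e^2\lesssim\ee^{\rho_e/2}$. Therefore $\cE_1\le\cE_+\lesssim\cE$. The second claim now follows from $\cE^2\le\cE_+\cE_-$. The first follows from \eqref{eq:edge}, because $D_i\ge\lambda$ and $\Gamma\ge\lambda$ almost everywhere on $J_e$.
\end{proof}

We need two concentration inequalities.
\begin{itemize}
\item[(B)] \cite[Theorem 3.3]{Pinelis}. Let $\xi_t$ be independent centered vectors in a Euclidean space with $\sum_t\E\|\xi_t\|^m\le\frac12m!\,\sigma^2B^{m-2}$ for all integers $m\ge2$. Then $\p(\|\sum_t\xi_t\|\ge x)\le2\exp\{-x^2/(2\sigma^2+2Bx)\}$.
\item[(M)] \cite[Theorem 1.1]{Tropp}. Let $M_t$ be independent $d\times d$ symmetric matrices with $0\preceq M_t\preceq B\,\mathrm{Id}$ and $\sum_t\E M_t\succeq\mu\,\mathrm{Id}$. Then $\sum_tM_t\succeq\frac\mu2\mathrm{Id}$ with probability at least $1-d\ee^{-\mu/(8B)}$.
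\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Put $\gamma=\sqrt{\log N/(p\lambda)}\le C_1^{-1/2}$. We use $O(n)$ concentration bounds below. With large enough absolute constants, they hold together with probability at least $1-N^{-10}$.

\medskip\noindent\emph{(The graph.)} Give $\mathbb R^n$ modulo constants the Euclidean norm $\|u\|=\sqrt{\cE(u)}$. Let $b_e$ be the vector that represents the functional $\nabla_e$ in this space. By Lemma \ref{lem:energy}, $\|b_e\|^2\le C\rho_e/\lambda$. So the operators $A_ew_e\ee^{-\rho_e/2}\,b_e\otimes b_e$ have norm at most $C/\lambda$. By the same lemma, the sum of their means is at least $cp\,\mathrm{Id}$. Then (M) gives
\begin{equation}\label{eq:graph1}
\sum_eA_ew_e\ee^{-\rho_e/2}(\nabla_eu)^2\ge cp\,\cE(u)\quad\text{for all }u.
\end{equation}
In particular, $A$ is connected. By \eqref{eq:basic}, Lemma \ref{lem:tails} and Chernoff's inequality,
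\begin{equation}\label{eq:graph2}
\sum_{e\in\partial S}A_ew_e\ee^{\rho_e}\le Cpw(S)\quad\text{for all }S\in\cS.
\end{equation}

\medskip\noindent\emph{(A surrogate likelihood.)} Let $\alpha\in(0,1/4]$ be an absolute constant to be fixed later. The constants $C,c$ will not depend on it. Define $g_e(t)=\psi(\nabla_e\theta+t)-\psi(\nabla_e\theta)$ for $|t|\le\alpha\rho_e$, and extend $g_e$ to $\mathbb R$ by its tangent lines at the two endpoints. By \eqref{eq:psi},
\begin{equation}\label{eq:g}
\ee^{-\alpha\rho_e}w_e\le g_e'\le\ee^{\alpha\rho_e}w_e,\qquad|g_e(t)-w_et|\le\alpha\rho_e\ee^{\alpha\rho_e}w_e|t|.
\end{equation}
Let $G_e(t)=\int_0^tg_e$, and let $u$ minimize
$$\sum_eA_e\big[G_e(\nabla_eu)-\varepsilon_e\nabla_eu\big].$$
For $S\in\cS$, let $u^S$ minimize the same function after each term with $e\in\partial S$ is replaced by its expectation $pG_e(\nabla_eu)$. Minimizers exist because each $G_e$ is strongly convex, and we take those of least $\ell_2$ norm. Then $u^S$ is independent of the data on $\partial S$. Set
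$$M=\max_e|\nabla_eu|/\rho_e.$$

\medskip\noindent\emph{(Leaving out a cut.)} Fix $S\in\cS$, and put $\zeta=u-u^S$ and $\kappa=\|\zeta\|/\sqrt{w(S)}$. Subtracting the two first-order conditions in the direction $\zeta$ gives
$$\sum_eA_e\big[g_e(\nabla_eu)-g_e(\nabla_eu^S)\big]\nabla_e\zeta=\langle Y_1-Y_2,\zeta\rangle,$$
where
$$Y_1=\sum_{e\in\partial S}A_e\varepsilon_eb_e,\qquad Y_2=\sum_{e\in\partial S}(A_e-p)\,g_e(\nabla_eu^S)\,b_e.$$
By \eqref{eq:graph1} and \eqref{eq:g}, the left side is at least $cp\|\zeta\|^2$. Hence
\begin{equation}\label{eq:kappa}
cp\kappa\sqrt{w(S)}\le\|Y_1\|+\|Y_2\|.
\end{equation}

To bound $Y_1$, condition on a graph that satisfies \eqref{eq:graph2}. Then $Y_1$ is a sum of independent centered vectors, one for each game. For $m\ge2$ we have $\E|y_{et}-\psi(\nabla_e\theta)|^m\le w_e$ and $\rho_e^{m/2}\le m!\,\ee^{\rho_e}$. So the $m$th moments of the norms add up to at most $Cm!\,L^{1-m}(C/\lambda)^{m/2}pw(S)$. By (B) and $\lambda\le w(S)$,
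$$\|Y_1\|\lesssim\sqrt{\frac{pw(S)\log N}{L\lambda}}+\frac{\log N}{L\sqrt\lambda}\lesssim p\gamma\sqrt{w(S)/L}.$$

To bound $Y_2$, condition on $u^S$, and let $\beta_e=|g_e(\nabla_eu^S)|\,\|b_e\|$. By (B),
$$\|Y_2\|\lesssim\Big(p\log N\sum_{e\in\partial S}\beta_e^2\Big)^{1/2}+\log N\max_{e\in\partial S}\beta_e.$$
The right side is now estimated deterministically. By \eqref{eq:g} and \eqref{eq:basic},
$$\beta_e^2\lesssim\frac{w_e}\lambda(\nabla_eu^S)^2\lesssim\frac{w_e}\lambda\big(M^2\rho_e^2+(\nabla_e\zeta)^2\big).$$
Lemma \ref{lem:tails} for the sum, and Lemma \ref{lem:energy} with \eqref{eq:basic} for the maximum, give
$$\sum_{e\in\partial S}\beta_e^2\lesssim\frac{w(S)}\lambda(M^2+\kappa^2),\qquad\max_e\beta_e^2\lesssim\frac{M^2}\lambda+\frac{\|\zeta\|^2}{\lambda^2}\le\frac{w(S)}{\lambda^2}(M^2+\kappa^2).$$
Thus $\|Y_2\|\lesssim p\gamma\sqrt{w(S)}\,(M+\kappa)$. Insert both bounds in \eqref{eq:kappa}. For small $\gamma$ the term in $\kappa$ can be absorbed, and we get
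\begin{equation}\label{eq:kappa2}
\kappa\le C\gamma(L^{-1/2}+M).
\end{equation}

\medskip\noindent\emph{(Closing the estimate.)} The first-order condition for $u^S$ in the direction of the indicator vector $\mathbf 1_S$ reads $\sum_{e\in\partial S}g_e(\nabla_eu^S)\nabla_e\mathbf 1_S=0$. Also $F_S(u)=\sum_{e\in\partial S}w_e\nabla_eu\,\nabla_e\mathbf 1_S$. By \eqref{eq:g}, Lemma \ref{lem:tails} and Cauchy--Schwarz,
\begin{align*}
|F_S(u)|&\le\sum_{e\in\partial S}\big|w_e\nabla_eu-g_e(\nabla_eu)\big|+\sum_{e\in\partial S}\big|g_e(\nabla_eu)-g_e(\nabla_eu^S)\big|\\
&\le\alpha M\sum_{e\in\partial S}w_e\rho_e^2\ee^{\rho_e/4}+\sum_{e\in\partial S}w_e\ee^{\rho_e/4}|\nabla_e\zeta|\le C(\alpha M+\kappa)\,w(S).
\end{align*}
This holds for all $S\in\cS$. So \eqref{eq:kappa2} and Lemma \ref{lem:flux} yield
$$M\le C(\alpha+\gamma)M+C\gamma L^{-1/2}.$$
Choose $\alpha$ small and then $C_1$ large. We obtain $M\le C\gamma L^{-1/2}\le\alpha$.

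Every $\nabla_eu$ therefore lies in the interval where $g_e$ was not modified. The first-order conditions for $u$ are then the likelihood equations for $\theta+u$, so $\theta+u$ is an MLE. It is unique up to a shift, because $A$ is connected and the objective is strictly convex modulo shifts. The stated bound follows from $\rho_e\le1+|J_e|$.
\end{proof}

\subsection{Proofs of Lemma \ref{lem:league}, Lemma \ref{lem:oracle} and Lemma \ref{lem:swap}}

\begin{proof}[Proof of Lemma \ref{lem:league}]
\emph{(Conclusion 1.)} Let $0<m<n$ be a bottleneck. Put $x=\sum_{k\le m}\ee^{\theta_m-\theta_k}\ge1$ and $y=\sum_{l>m}\ee^{\theta_l-\theta_m}$. Then $xy\le4w(T_m)\le8h/p$ and $x+y\ge D_m\ge32h/p$. It follows in turn that $y\le8h/p$, $x\ge24h/p$ and $y\le1/3$. Together with the reflected argument, this gives
\begin{equation}\label{eq:third}
\sum_{l>m}\ee^{\theta_l}\le\tfrac13\ee^{\theta_m},\qquad\sum_{k\le m}\ee^{-\theta_k}\le\tfrac13\ee^{-\theta_{m+1}}.
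\end{equation}
In particular, $\theta_m-\theta_{m+1}\ge\log3>1$.

\medskip\noindent\emph{(Conclusion 2.)} Let $I=\{a+1,\dots,b\}$ be admissible. By \eqref{eq:third} at $a$ and $b$,
\begin{equation}\label{eq:outside}
\sum_{k\notin I}w_{ik}\le2/3\quad\text{for all }i\in I.
\end{equation}
So $p\sum_{k\in I\setminus\{i\}}w_{ik}\ge32h-1\ge h$, and $|I|\ge2$. For $a<m<b$, \eqref{eq:third} also gives
$$\sum_{a<k\le m<l\le b}w_{kl}\ge\frac14\Big(\frac34\sum_{k\le m}\ee^{-\theta_k}\Big)\Big(\frac34\sum_{l>m}\ee^{\theta_l}\Big)\ge\frac{w(T_m)}8>\frac h{32p}.$$

\medskip\noindent\emph{(Conclusion 3.)} The variable $U(S)$ is a sum of independent $[0,1]$-valued terms, and its mean is $p\sum_{k\in S,\,l\notin S}\psi(\theta_l-\theta_k)$. For $S=T_m$, this mean lies between $pw(T_m)$ and $2pw(T_m)$. By Chernoff's inequality, $T_m$ is dominant with probability at most $\ee^{-h/4}$ if $pw(T_m)>2h$. It fails to be dominant with probability at most $\ee^{-h/6}$ if $pw(T_m)\le h/4$ and $0<m<n$.

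Now let $|S|=m$ and $|T_m\setminus S|=t\ge1$. Match each $k\in T_m\setminus S$ with its own $l\in S\setminus T_m$, so that $\theta_k\ge\theta_l$. Consider any $j\ne k$. If $j\in S$, the pair $(j,k)\in S\times S^c$ contributes $p\psi(\theta_k-\theta_j)\ge pw_{kj}$ to the mean. If $j\notin S$, the pair $(l,j)$ contributes $p\psi(\theta_j-\theta_l)\ge p\psi(\theta_j-\theta_k)\ge pw_{kj}$. Each pair is used at most twice, so $\E U(S)\ge tpD_{\min}/2\ge16th$. Thus $S$ is dominant with probability at most $\ee^{-2th}$. There are at most $n^{2t+1}$ such sets.

For large $C_*$, a union bound excludes all these events with probability at least $1-n^{-9}$. The leagues are then the intervals cut out by the dominant sets $T_m$, and these intervals are admissible.

\medskip\noindent\emph{(Conclusion 4.)} The function $\Lambda(t)=\log\E\ee^{t\sqrt L\varepsilon_{ik}}$ satisfies $\Lambda(0)=\Lambda'(0)=0$ and
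$$\Lambda''(t)=\psi'(\theta_i-\theta_k+t/\sqrt L)\le\tfrac14\wedge w_{ik}\ee^{|t|}.$$
So $\ee^{\Lambda(t)}-1\le\Lambda(t)\ee^{\Lambda(t)}\le w_{ik}t^2\ee^{|t|+t^2/8}$. Integrating against the standard normal density gives $\E\ee^{L\varepsilon_{ik}^2/2}\le1+Cw_{ik}$. By independence and \eqref{eq:outside}, $\E\exp(\frac L2\sum_{k\notin I}A_{ik}\varepsilon_{ik}^2)\le C$. Markov's inequality and a union bound over the at most $n^3$ choices of $(I,i)$ give the claim with probability at least $1-n^{-9}$.
\end{proof}

For Lemma \ref{lem:oracle} we use a form of Cram\'er's classical tail estimate, and we include its short proof.

\begin{lemma}\label{lem:cramer}
Let $Y$ have variance one and be a sum of independent centered variables bounded by $b$ in absolute value. If $b(1+|x|)\le c$, then both $\p(Y>x)$ and $\p(Y\ge x)$ equal $\Phi(-x)\exp\big(O(b(1+|x|)^3)\big)$.
\end{lemma}
\begin{proof}
For $x\le0$ this follows from the Berry--Esseen theorem. Let $x>0$ and $\Lambda(t)=\log\E\ee^{tY}$. Boundedness gives $|\Lambda'''|\le2b\Lambda''$, so $|\log\Lambda''(t)|\le2b|t|$. Hence $\Lambda'(t)=x$ has a solution $t=x(1+O(bx))$. For this $t$,
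$$\Lambda(t)-tx=-x^2/2+O(bx^3),\qquad x':=t\sqrt{\Lambda''(t)}=x(1+O(bx)).$$
Under the law tilted by $\ee^{tY}$, the variable $Y'=(Y-x)/\sqrt{\Lambda''(t)}$ is within $O(b)$ of a standard normal in Kolmogorov distance, again by Berry--Esseen. The function $y\mapsto\ee^{-x'y}\mathbb I\{y>0\}$ has total variation two. Therefore
$$\p(Y>x)=\ee^{\Lambda(t)-tx}\,\E_{\rm tilt}\big[\ee^{-x'Y'}\mathbb I\{Y'>0\}\big]=\ee^{\Lambda(t)-tx}\big(\ee^{x'^2/2}\Phi(-x')+O(b)\big).$$
The claim follows because $\ee^{x'^2/2}\Phi(-x')\gtrsim1/(1+x')$ and $|\frac d{dx}\log\Phi(-x)|\le1+|x|$. The argument for $\p(Y\ge x)$ is the same.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:oracle}]
Let $B=4A_{ij}w_{ij}+\sum_{k\ne i,j}(A_{ik}w_{ik}+A_{jk}w_{jk})$, so that $\mathrm{Var}(W\mid A)=B/L$. By \eqref{eq:psi},
\begin{gather*}
\psi(\theta_i-\theta_k)-q_k=\tfrac12\Delta w_{ik}\ee^{O(\Delta)},\qquad q_k-\psi(\theta_j-\theta_k)=\tfrac12\Delta w_{jk}\ee^{O(\Delta)},\\
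2\psi(\Delta)-1=2\Delta w_{ij}\ee^{O(\Delta)}.
\end{gather*}
Hence $\E(W\mid A)=\frac12\Delta B(1+O(\eta))$. Since $D_j=D_i(1+O(\eta))$, we have $z=\Delta\sqrt{LpD_i/2}\,(1+O(\eta))$, and on $\mathcal A$ we have $B=2pD_i(1+O(\eta))$.

Put $Y=(\E(W\mid A)-W)/\sqrt{B/L}$. The event $\{W<x\}$ is $\{Y>x_0\}$ for some $x_0=z+O(\eta(1+z))$, and likewise for the weak inequalities. Given $A$, the variable $Y$ is a sum of independent centered terms, one for each game, bounded by $b=2/\sqrt{LB}$. Moreover, $b(1+|x_0|)\lesssim(pD_i)^{-1/2}+\Delta\lesssim\eta$. By Lemma \ref{lem:cramer}, both probabilities equal
$$\Phi(-x_0)\ee^{O(\eta(1+z^2))}=\Phi(-z)\ee^{O(\eta(1+z^2))}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:swap}]
Let $\mathcal B$ be the event in the statement. Let $\p_0$ be the law of the data when player $j$ is given the skill $\theta_i$, with the functions $X_k$ kept unchanged. Each $\pi_k$ preserves $\p_0$. Applying each $\pi_k$ independently with probability $1/2$ multiplies the $X_k$ by independent fair signs. Hoeffding's inequality, conditionally on the data, thus gives $\p_0(\mathcal B)\le\ee^{-x^2/(2v)}$.

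The laws $\p$ and $\p_0$ differ only in the games of player $j$. By \eqref{eq:psi}, one game against $k$ has chi-square divergence
$$\chi_k=\frac{(\psi(\theta_j-\theta_k)-\psi(\theta_i-\theta_k))^2}{\psi'(\theta_i-\theta_k)}\le C\Delta^2w_{jk}.$$
Since $L\Delta^2\le1$ and $D_i\asymp D_j$,
$$\E_0\Big(\frac{d\p}{d\p_0}\Big)^2=\prod_{k\ne j}\big[1-p+p(1+\chi_k)^L\big]\le\exp(CLp\Delta^2D_j)\le\ee^{Cz^2}.$$
By Cauchy--Schwarz, $\p(\mathcal B)\le(\ee^{Cz^2}\p_0(\mathcal B))^{1/2}$, which proves the lemma.
\end{proof}

\end{document}
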